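\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\gaussm}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of Kurz's bounds for partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A \emph{partial $t$-spread} is a set of $t$-dimensional subspaces of $\F_q^n$, no two of which share a non-zero
  vector. We derive both of Kurz's upper bounds on its size from a single inequality, which is read off from the
  mean and the variance of one random variable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a prime power $q$. A \emph{point} of $\F_q^n$ is a subspace of dimension~$1$, and an $m$-dimensional subspace
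contains $\gaussm{m}{1}{q}=\frac{q^m-1}{q-1}$ points. A \emph{partial $t$-spread} is a set of $t$-dimensional
subspaces of $\F_q^n$ with no point in two of them. The points in none of them are its \emph{holes}. The largest
size of a partial $t$-spread is written $A_q(n,2t;t)$. Throughout, $k$, $r$, $t$ are integers with $k\ge 2$ and
$1\le r<t$, and
$$
  n=kt+r,\qquad l=\frac{q^{n-t}-q^r}{q^t-1}\in\mathbb{N}.
$$

Beutelspacher \cite{Beu} showed that $A_q(n,2t;t)\ge lq^t+1$, with equality for $r=1$. Drake and Freeman \cite{DF}
obtained a general upper bound from the second moment argument of Bose and Bush \cite{BB}. N\u{a}stase and Sissokho
\cite{NS1} passed repeatedly to hyperplanes with few holes and proved that Beutelspacher's bound is exact for
$t>\gaussm{r}{1}{q}$; see \cite{NS2} for smaller $t$. Kurz \cite[Theorems 2.9 and 2.10]{Kurz} combined the two
methods and arrived at the bounds stated below as Theorems~\ref{thm_linear} and~\ref{thm_root}. These bounds were
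later treated in the language of divisible codes in \cite{HKK} and \cite[Section~9]{Survey}, and the theorem of
N\u{a}stase and Sissokho was deduced from the classification of the lengths of such codes in \cite{KK}.

Here we give a shorter, self-contained proof of both bounds. The underlying ideas are those of the papers just cited.
The simplification comes from a random variable that has the same residue at every stage of the descent, so that
each of the two methods becomes a two-line computation. The result is one inequality, Theorem~\ref{thm_main}, and
Kurz's bounds follow from it by substitution.

\section{The holes in the kernel of a random linear form}

\noindent
Let $\cS$ be a partial $t$-spread in $\F_q^n$ with $lq^t+1+a$ members, where $a\ge 1$. For a subspace $U$, let $M(U)$
count the non-zero vectors of $U$ that lie in no member of $\cS$. Thus $U$ contains $M(U)/(q-1)$ holes, and
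\begin{equation}
  \label{eq_start}
  M(\F_q^n)=q^n-1-(lq^t+1+a)(q^t-1)=(q^r-1-a)q^t+a.
\end{equation}

\begin{Lemma} (For (i) cf.\ \cite[Proof of Lemma 9]{NS1}, for (ii) cf.\ \cite{BB} and \cite[Lemma 2.7]{Kurz}.)
  \label{lemma_key}
  Let $1\le y\le t$ and $\lambda=q^y$, and let $U\le\F_q^n$ have codimension at most $t-y$.
  \begin{enumerate}
    \item[(i)]  If $M(U)\le dq^y+a$, then $M(H)\le\big(d-(q-1)\big)q^{y-1}+a$ for some subspace $H$ of codimension
                at most~$1$ in $U$.
    \item[(ii)] $M(U)\ge a(\lambda-a)$, and the inequality is strict if $a\le\lambda-2$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Choose a linear form $f\colon U\to\F_q$ uniformly at random, the zero form included, and put $H=\ker f$. For a
  point $P$ of $U$, let $\xi_P=q-1$ if $P\le H$ and $\xi_P=-1$ otherwise. Summing over the holes $P$ in $U$, define
  $$
    X=\sum_P\xi_P=\frac{qM(H)-M(U)}{q-1}.
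  $$
  The values of $f$ at two linearly independent vectors are independent and uniform. So the $\xi_P$ are pairwise
  independent, each with mean $0$ and variance $q-1$, and
  $$
    \E X=0,\qquad \E X^2=M(U).
  $$
  The sum of $\xi_P$ over \emph{all} points of a subspace $W\le U$ is $\frac{q|W\cap H|-|W|}{q-1}-1$, which equals
  $|W|-1$ if $W\le H$ and $-1$ otherwise. It is therefore $\equiv-1\pmod\lambda$ when $\dim W\ge y$. The holes in $U$
  are what remains of $U$ after removing the subspaces $S\cap U$, $S\in\cS$. These have no common points, and they
  and $U$ have dimension at least $y$. Hence, for every $f$,
  $$
    X\equiv-1+|\cS|\equiv a\pmod\lambda.
  $$

  (i) Since $\E X<a$, some $f$ has $X<a$, and so $X\le a-\lambda$. For this $f$,
  $$
    qM(H)=M(U)+(q-1)X\le\big(d-(q-1)\big)\lambda+qa.
  $$

  (ii) No value of $X$ lies strictly between $a-\lambda$ and $a$, so
  $$
    0\le\E\big[(X-a)(X-a+\lambda)\big]=M(U)-a(\lambda-a).
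  $$
  In case of equality, $X\in\{a-\lambda,a\}$ for every $f$. But then $f=0$ gives $X=M(U)=a(\lambda-a)$, which
  exceeds $a$ if $a\le\lambda-2$.
\end{proof}

\begin{Theorem}
  \label{thm_main}
  Suppose that $\F_q^n$ contains a partial $t$-spread of size $lq^t+1+a$, where $a\ge 1$. For $1\le y\le t$ put
  $\lambda=q^y$ and $D=q^r-1-(t-y)(q-1)$. Then
  \begin{equation}
    \label{eq_main}
    a(a+1)\ge\lambda(2a-D),
  \end{equation}
  and the inequality is strict if $a\le\lambda-2$.
\end{Theorem}
\begin{proof}
  Start from (\ref{eq_start}) and apply Lemma~\ref{lemma_key}(i) $t-y$ times, with the exponents $t,t-1,\dots,y+1$.
  This gives a subspace $U$ of codimension at most $t-y$ with $M(U)\le(D-a)\lambda+a$. Now compare with
  Lemma~\ref{lemma_key}(ii).
\end{proof}

Every subset of a partial spread is a partial spread. So, to prove $A_q(n,2t;t)\le lq^t+a$, it is enough to find
one $y$ for which the conclusion of Theorem~\ref{thm_main} fails.

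\begin{Theorem} (Kurz \cite[Theorem 2.9]{Kurz}.)
  \label{thm_linear}
  If $t=\gaussm{r}{1}{q}+1-z+u$ with integers $u\ge 0$ and $0\le z\le\gaussm{r}{1}{q}/2$, then
  $A_q(n,2t;t)\le lq^t+1+z(q-1)$.
\end{Theorem}
\begin{proof}
  Put $p=q-1$, $a=zp+1$, and $y=z+1$. We have $y\le t$ because $2z\le\gaussm{r}{1}{q}$. Since $D=(2z-u)p\le 2a-2$,
  Inequality~(\ref{eq_main}) would give $a(a+1)\ge 2\lambda$. However, by the binomial theorem,
  $$
    2\lambda=2(1+p)^{z+1}\ge 2+2(z+1)p+z(z+1)p^2=a(a+1)+2p+zp(p-1)>a(a+1).\qedhere
  $$
\end{proof}

For $z=0$ this meets Beutelspacher's lower bound, and we recover \cite[Theorem 5]{NS1}.

\begin{Theorem} (Kurz \cite[Theorem 2.10]{Kurz}.)
  \label{thm_root}
  If $t=\gaussm{r}{1}{q}+1-z$ with an integer $z\ge 0$, then for every integer $y$ with $\max\{r,2\}\le y\le t$ and
  $\lambda=q^y$,
  $$
    A_q(n,2t;t)\le lq^t+\left\lceil\lambda-\frac12-\frac12\sqrt{1+4\lambda\big(\lambda-(z+y-1)(q-1)-1\big)}\,\right\rceil.
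  $$
\end{Theorem}
\begin{proof}
  Here $D=(z+y-1)(q-1)>0$. Moreover, $\lambda-1-D=(q^y-q^r)+(t-y)(q-1)\ge 1$, because $r\le y\le t$ and $r<t$.
  The expression inside the ceiling is the smaller root $\alpha$ of the convex quadratic
  $g(x)=x(x+1)-\lambda(2x-D)$. As $\lambda\ge 4$,
  $$
    g(0)=\lambda D>0\quad\text{and}\quad g(\lambda-2)=2-\lambda(\lambda-1-D)<0.
  $$
  So $0<\alpha<\lambda-2$, and $g\le 0$ on $[\alpha,\lambda-2]$. Thus $a=\lceil\alpha\rceil$ satisfies
  $1\le a\le\lambda-2$ and $g(a)\le 0$, whereas Theorem~\ref{thm_main} requires $g(a)>0$.
\end{proof}

The case $y=t$ is the bound of Drake and Freeman \cite[Corollary 8]{DF}. The congruence for $X$ expresses the
divisibility of the set of holes used in \cite{HKK}, and its two moments correspond to the standard equations
\cite[Lemma 2.6]{Kurz}. Several other steps of \cite{Kurz} are no longer needed. Part~(i) of Lemma~\ref{lemma_key}
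uses only $a>0$ and allows $H=U$, so there is no need to control the power of $q$ dividing $a$, to ensure that holes
remain, or to follow the types of the induced vector space partitions. Part~(ii) is a plain lower bound on $M(U)$. It
replaces the polynomial $\tau_q(c,\Delta,m)$, the choice of its parameter $m$, the check of each possible hole count
$c$, and the separate non-existence result \cite[Lemma 2.8]{Kurz}. Finally, the zero form settles the case of
equality, which in \cite{Kurz} takes an arithmetic argument about the square root.

In numerical cases it is easiest to test (\ref{eq_main}) directly, and $y<r$ is then allowed as well:
\begin{itemize}
  \item $A_2(15,12;6)\le 515$, since $y=3$ and $a=3$ would give $12\ge 16$;
  \item $A_2(17,14;7)\le 1026$, since $y=3$ and $a=2$ would give $6\ge 8$;
  \item $A_4(20k+3,40;20)\le 4^{20}l+6$, since $y=2$ and $a=6$ would give $42\ge 48$.
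\end{itemize}
The first two examples are from \cite{Kurz}. In the third, Theorems~\ref{thm_linear} and~\ref{thm_root} give at best
$4^{20}l+7$. The further bounds announced without proof at the end of \cite{Kurz} are not considered here.

\end{document}
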